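\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{clm}[lem]{Claim}
\numberwithin{equation}{section}

\newcommand{\FAS}{\mathrm{FAS}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Forcing a typical tournament in biased orientation games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $b$-biased orientation game on $K_n$, Maker directs one edge per round and Breaker directs up to $b$ edges. Maker wins the $H$-creation game if the final tournament, which consists of the arcs of both players, contains $H$.

We solve this game asymptotically for almost all tournaments $H$, for every bias between a large constant and $n^{o(1)}$. The critical order of $H$ is
\[
(4+o(1))\,\frac{\log n}{\log\big((b+1)^2/b\big)} ,
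\]
about twice what Maker can reach with her own arcs. For these targets this confirms the conjecture of Ben-Eliezer, Krivelevich and Sudakov that the threshold bias is governed by the minimum feedback arc set. We also prove a criterion of Erd\H{o}s--Selfridge--Beck type for arbitrary orientation games with large bias.
\end{abstract}

\section{Introduction}

An {\em orientation game} is played by Maker and Breaker on the edges of $K_n$. In the {\em $b$-biased} game the players alternate, with Maker going first. She directs one free edge, and he directs at least one and at most $b$ free edges. When no free edge remains they have built a tournament. In the {\em $H$-creation game} Maker wins if this tournament contains a copy of the oriented graph $H$, whoever directed its arcs. A larger bias never hurts Breaker, so the game has a threshold bias.

Orientation games differ from classical Maker--Breaker games in that they are not monotone. Each arc that Breaker plays destroys some potential copies of $H$ and advances others. To play well, Maker has to build with arcs that her opponent chooses. Three lines of earlier work are relevant here.

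\paragraph{Fixed targets.}
The case of a cyclic triangle goes back to Bollob\'as and Szab\'o~\cite{BS98}; see also~\cite{BKS12,CL17,LSY25}. General $H$ was first considered by Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS12}. Let $\FAS(H)$ be the least number of backward arcs in an ordering of $V(H)$. If Breaker always follows one ordering of the board, then Maker has to supply $\FAS(H)$ arcs of a copy herself. They deduced that for $H$ on $k$ vertices a bias of order $n^{k/\FAS(H)}$ is enough for Breaker. They also showed that the threshold is linear when $\FAS(H)=1$, conjectured that in general it depends strongly on $\FAS(H)$, and asked for quantitative results.

\paragraph{Large targets.}
Beck~\cite{Beck08} determined the largest clique that Maker can claim in the unbiased game. Clemens, Gebauer and Liebenau~\cite{CGL16} studied the corresponding orientation game. They proved that for $b=1$ Maker can force any given tournament on $(2-o(1))\log n$ vertices, and none on $4\log n+2$ vertices, and they asked for the right constant. A gap of the same size appears for every bias. By Beck's criterion~\cite{Beck82}, Maker's own arcs cannot form a tournament on more than $(2+o(1))\log n/\log(b+1)$ vertices. For a typical $H$ we have $\FAS(H)\sim k^2/4$, and the argument of~\cite{BKS12} stops her only at $(4+o(1))\log n/\log(b+1)$.

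\paragraph{Criteria for Breaker.}
The criteria of Erd\H{o}s and Selfridge~\cite{ES73} and of Beck~\cite{Beck82} concern monotone games. Rahman and Watson~\cite{RW22} studied unbiased non-monotone games. They showed that in this setting the analogous first moment bound can fail by a constant factor in the exponent.

\paragraph{Our results.}
We close the gap for typical targets and all sufficiently large biases. A sequence of tournaments $H$ on $k\to\infty$ vertices is {\em quasirandom} if $\FAS(H)=(1/4-o(1))k^2$. This is asymptotically the largest possible value, and almost all tournaments attain it. Put
\[
p=\frac1{b+1},\qquad q=1-p,\qquad
k^*=\frac{4\log n}{\log(1/pq)}=\frac{4\log n}{\log\big((b+1)^2/b\big)} .
\]

\begin{thm}[The $H$-creation game]\label{thm:main}
There is an absolute constant $b_0$ with the following property. Let $\eps>0$, let $1\le b=b(n)\le n^{o(1)}$, and let $H$ be a quasirandom tournament on $k=k(n)\to\infty$ vertices. Then for all large $n$:
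\begin{enumerate}
\item If $k\ge(1+\eps)k^*$ and $b\ge b_0$, Breaker wins the $b$-biased $H$-creation game.\label{it:B}
\item If $k\le(1-\eps)k^*$, Maker wins the $b$-biased $H$-creation game.\label{it:M}
\end{enumerate}
\end{thm}

The value $k^*$ has a probabilistic meaning. Reverse each arc of a transitive tournament independently with probability $p$. The expected number of copies of $H$ is then $n^k(pq)^{(1/4+o(1))k^2}$, which passes through $1$ at $k\sim k^*$. Thus the game behaves like a randomly perturbed transitive tournament. For fixed $b\ge b_0$, neither of the two bounds above is the truth.

In terms of the threshold bias, Theorem~\ref{thm:main} reads as follows.

\begin{corollary}
Let $H$ be a quasirandom tournament on $k\to\infty$ vertices.
\begin{enumerate}
\item If $k=o(\log n)$, the threshold bias is $n^{(1+o(1))k/\FAS(H)}=n^{(4+o(1))/k}$.
\item If $k=\lfloor c\log n\rfloor$, where $c>0$ is a sufficiently small constant outside a countable set, then for large $n$ Maker wins if and only if $b+2+1/b<2^{4/c}$.
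\end{enumerate}
\end{corollary}

So for these targets the exponent in the upper bound of~\cite{BKS12} is asymptotically right, and for targets of logarithmic order we find the threshold bias exactly.

Our second theorem applies to every orientation game. Fix any tournament $T_0$ on the board, and call an arc {\em forward} if it lies in $T_0$ and {\em backward} otherwise. Let $P(a)=q$ for a forward arc, let $P(a)=p$ for a backward arc, and put $P(A)=\prod_{a\in A}P(a)$.

\begin{thm}[A criterion for Breaker]\label{thm:crit}
For every $0<\zeta<1$ there is $b_0(\zeta)$ such that the following holds for $b\ge b_0(\zeta)$. If $\mathcal A$ is a family of oriented graphs on the board with
\[
\sum_{A\in\mathcal A}P(A)^{1-\zeta}<p,
\]
then Breaker can ensure that the final tournament contains no member of $\mathcal A$.
\end{thm}

Beck's criterion, applied to the backward arcs, gives the forward arcs weight $1$. Theorem~\ref{thm:crit} makes Maker pay for them too.

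Both halves of Theorem~\ref{thm:main} rest on one idea. Against a known strategy of the opponent, either player can randomize so that the natural weight of every single arc is a martingale. The weight of a copy of $H$ is then a martingale as well, except in rounds that touch the copy twice. Such a round determines three vertices of the copy. There are at most $n^2$ rounds, so the error is small if no triple of vertices carries much more than its share of the weight. The role of triples is familiar from Beck's solution of the clique game~\cite{Beck08}. We control them by a downward induction in the style of Kim and Vu~\cite{KV00}. The use of random play to prove the existence of a winning strategy follows Bednarska and {\L}uczak~\cite{BL00}.

Our constant $b_0$ is very large, and we do not settle the unbiased problem of~\cite{CGL16}.

\section{Preliminaries}

Logarithms are in base $2$ unless a base is shown. The board has vertex set $[n]$, and $V(H)=[k]$. We write $K=\binom k2$, and $\bar a$ for the reverse of an arc $a$. Since $b\le n^{o(1)}$, we have $k^*\to\infty$ and $k^*\le 2\log n$. Put
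\[
\lambda=\big((b+1)\log n\big)^{10}=n^{o(1)} .
\]

Our games are finite and have perfect information. To prove that a player has a winning strategy, it is therefore enough to fix a deterministic strategy of the opponent and to beat it with positive probability. Probabilities and expectations that concern a single round are conditioned on the preceding play.

We need the following part of a theorem of Chung and Graham~\cite{CG91}.

\begin{thm}\label{thm:CG}
For a sequence of tournaments $H$ on $k\to\infty$ vertices the following are equivalent.
\begin{enumerate}
\item Every ordering of $V(H)$ has $(1/4+o(1))k^2$ backward arcs.
\item For each fixed $s$, every tournament on $[s]$ is induced by $(1+o(1))2^{-\binom s2}k^s$ sequences of $s$ distinct vertices of $H$.
\end{enumerate}
\end{thm}

The first condition is our definition of quasirandomness, as an ordering can be reversed. It implies that
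\begin{equation}\label{eq:subsets}
\text{every ordering of every $j$-subset of $V(H)$ has $j^2/4+o(k^2)$ backward arcs.}
\end{equation}
Indeed, an ordering of a subset can be extended one vertex at a time, at the front or at the back, so that at most half of the new arcs are backward. This gives the lower bound, and reversal gives the upper bound.

An {\em embedding} is an injection $\phi:[k]\to[n]$. Its arcs are the images of the arcs of $H$, and its edges are the underlying pairs. A {\em root} of size $j$ is an injection $C$ from a $j$-subset of $[k]$ into $[n]$. We write $\phi\supseteq C$ if $\phi$ extends $C$. An arc of such a $\phi$ is {\em internal}, {\em incident} or {\em outer} if it has two, one or no endpoints, respectively, in the image of $C$.

Finally, we need an exponential inequality in the spirit of Freedman~\cite{Freedman75}. The short proof is in the appendix.

\begin{lem}\label{lem:conc}
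Let $Z(t)=\sum_\phi w_\phi(t)$ be a finite sum of nonnegative adapted processes, with $Z(0)$ constant. In each round some of the indices $\phi$ are {\em hit}, and each index is hit at most $K$ times. Suppose that
\[
w_\phi(t)\le w_\phi(t-1)\,y_\phi(t)+d_\phi(t),
\]
where $d_\phi(t)\ge0$, $|y_\phi(t)|\le\Gamma$ for some $\Gamma\ge1$, $\E\, y_\phi(t)\le1$ given the past, and $y_\phi(t)=1$ unless $\phi$ is hit in round $t$. Suppose also that always
\[
\sum_{\phi\text{ hit in round }t}w_\phi(t-1)\le u
\qquad\text{and}\qquad
\sum_{t,\phi}d_\phi(t)\le d .
\]
Then for $x>0$, with probability at least $1-e^{-x}$, we have $Z(t)\le 2Z(0)+2d+16K\Gamma^2ux$ for all $t$.
\end{lem}

\section{Randomizing a single round}

\paragraph{Breaker's move.}
Fix $T_0$ and a strategy of Maker. Here a {\em round} is a move of Breaker followed by Maker's reply, if the game is not over. For an arc $a$ on a free edge, let $x_a=1/P(a)$ if $a$ is played in the round, let $x_a=0$ if $\bar a$ is played, and let $x_a=1$ otherwise.

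\begin{lem}\label{lem:B}
Let $0<\zeta<1$ and $b\ge b_0(\zeta)$. In every position Breaker has a random move, with at most one backward arc, such that
\begin{enumerate}
\item[(i)] $\E\, x_a=1$ for every arc $a$ on a free edge;
\item[(ii)] $\E\prod_{a\in A}x_a^{1-\zeta}\le1$ for every set $A$ of arcs on distinct free edges.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eta=\zeta/2$, $\beta=\eta(b-1)/3$ and $\gamma=(1-2\eta)/b$. Choose $b_0(\zeta)$ so that $b\ge6$, $\eta b\ge1$ and $(b+1)^{1-\zeta}\le\beta$. Define $z_a$ like $x_a$, but with the values $1/p$ and $1/q$ replaced by $\beta$ and $1+\gamma$. Then $x_a^{1-\zeta}\le z_a$, so it suffices to prove (ii) for $\prod z_a$. Condition (i) says that each free edge is $b$ times as likely to be directed forward as backward.

By the separation theorem, it is enough to prove the following. For any reals $g_e$ and $\mu_A\ge0$, Breaker has a move with at most one backward arc such that, whatever the reply,
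\[
\Psi:=\sum_e g_e\big(b\,\mathbf 1[e\text{ is directed backward}]-\mathbf 1[e\text{ is directed forward}]\big)
+\sum_A\mu_A\Big(\prod_{a\in A}z_a-1\Big)\le0 .
\]
We follow $\Psi$ arc by arc, starting from $0$. For a free edge $e$, let $B_e$ be the current sum of $\mu_A\prod_{a\in A} z_a$ over the sets $A$ that contain the backward arc on $e$. Let $F_e$ be the corresponding sum for the forward arc. Put
\[
u_e=g_e-(1-\eta)F_e/b,\qquad h_e=u_e+\eta B_e .
\]
Directing $e$ forward changes $\Psi$ by
\begin{equation}\label{eq:fwd}
-g_e-B_e+\gamma F_e=-h_e-(1-\eta)B_e-\eta F_e/b\le -u_e ,
\end{equation}
and directing it backward changes $\Psi$ by
\begin{equation}\label{eq:bwd}
bg_e+(\beta-1)B_e-F_e\le bu_e+\beta B_e-\eta F_e .
\end{equation}
Let $f$ be another free edge. Directing $e$ forward multiplies $B_f$ by at most $1+1/b$. It lowers $F_f$ by at most $B_e$ and raises it by at most $F_e/b$. Hence it raises $u_f$ by at most $(1-\eta)B_e/b$ and lowers it by at most $F_e/b^2$.

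Let $m\in\{b-1,b\}$. In a {\em run of length $m$}, Breaker repeatedly directs forward a free edge maximizing $h_e$. He stops after $m$ steps, or earlier if no free edge has $h_e\ge0$. Let $h_i,B_i,F_i$ be the values for the $i$th edge when it is chosen, and put $\kappa=(1-\eta)\sum_iB_i$. By~\eqref{eq:fwd} the run lowers $\Psi$ by
\[
\sum_ih_i+\kappa+\frac\eta b\sum_iF_i\ \ge0 .
\]
Suppose that Maker replies on $f$, and let $u_f^\circ$ be the value of $u_f$ at the start of the run.

If she plays forward, she raises $\Psi$ by at most $-u_f^\circ+\sum_iF_i/b^2$. As $\eta b\ge1$,
\begin{equation}\label{eq:r1}
\text{the run and a forward reply change $\Psi$ by at most }-u_f^\circ-\sum_ih_i .
\end{equation}
If she plays backward, she raises $\Psi$ by at most $bu_f+\beta B_f$. If the run stopped early, this is at most $bh_f<0$. Otherwise, write $u_f(i)$ and $B_f(i)$ for the values just before step $i$. At the end of the run, $u_f\le u_f(i)+\kappa/b$ and $B_f\le3B_f(i)$ for each $i\le m$. Since $3\beta\le\eta m$ and $u_f(i)+\eta B_f(i)\le h_i$, we get
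\[
mu_f+\beta B_f\le\sum_ih_i+m\kappa/b .
\]
Also $u_f\le u_f^\circ+\kappa/b$. Therefore
\begin{equation}\label{eq:r2}
\text{the run and a backward reply change $\Psi$ by at most }(b-m)\max\{u_f^\circ,0\}.
\end{equation}

Now let $G=\max_e(-u_e)$, evaluated at the start of the round.

Suppose first that $\max_eh_e\ge G$. Since $h_e\ge u_e\ge-G$ for all $e$, we also have $\max_eh_e\ge0$. Breaker plays a run of length $b$. It is nonempty and $h_1\ge G$, so $\Psi\le0$ by~\eqref{eq:r1} and~\eqref{eq:r2}.

Suppose next that $h_e<G$ for all $e$. Choose $e$ with $u_e=-G$, and let $B$ and $F$ be the initial values of $B_e$ and $F_e$. Then $\eta B<2G$, and in particular $G>0$. Breaker first directs $e$ backward. By~\eqref{eq:bwd} this lowers $\Psi$ by at least $bG/3+\eta F$. It raises each $F_f$ by at most $\beta B\le 2bG/3$ and lowers it by at most $F$. So now
\[
-2G\le u_f\le G+F/b
\]
for every free $f$. He continues with a run of length $b-1$. By~\eqref{eq:r1} and~\eqref{eq:r2}, the rest of the round raises $\Psi$ by at most $\max\{2G,G+F/b\}\le bG/3+\eta F$. Again $\Psi\le0$.
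\end{proof}

\paragraph{Proof of Theorem~\ref{thm:crit}.}
Consider the sum of $P(A')^{1-\zeta}$ over all $A\in\mathcal A$ none of whose arcs has been reversed, where $A'$ is the set of arcs of $A$ on free edges. After Maker's first move this sum is less than $1$. If Breaker follows Lemma~\ref{lem:B}, it is a supermartingale from then on. So with positive probability it ends below $1$, and then no $A$ has been completed. \qed

\paragraph{Maker's move.}
Now fix a strategy of Breaker. Here a round is a move of Maker followed by Breaker's reply, and no reference tournament is used. Maker privately labels each of her arcs {\em rare} or {\em common}. All arcs of Breaker are common. An edge inherits the label of its arc. For an arc $a$ on a free edge, we now put
\[
x_a=\begin{cases}
1/p&\text{if $a$ is played in the round and is rare,}\\
1/q&\text{if $a$ is played in the round and is common,}\\
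0&\text{if $\bar a$ is played in the round,}\\
1&\text{otherwise.}
\end{cases}
\]

\begin{lem}\label{lem:M}
For every $b\ge1$ and every position, Maker has a random labelled move such that $\E\, x_a=1$ for every arc $a$ on a free edge, and each free edge becomes rare with probability $p$ times the probability that it is directed.
\end{lem}

\begin{proof}
Each labelled move, together with the reply, defines a vector $v$ indexed by the arcs on free edges:
\[
v_a=b\,\mathbf 1[\bar a\text{ is played and rare}]-\mathbf 1[a\text{ is played and common}].
\]
Let $g$ be any real vector. If $\max_ag_a\ge0$, Maker can take a maximizing arc $a$ and play $\bar a$ as a rare arc. Otherwise she can play any arc as a common arc. In both cases $\langle g,v\rangle\ge0$. Hence $0$ lies in the convex hull of the vectors $v$, and some random move has $\E\, v=0$.

Let $\nu(a)$ be the probability that $a$ is played and rare. Then $a$ is played and common with probability $b\nu(\bar a)$, and its edge is directed with probability $(b+1)(\nu(a)+\nu(\bar a))$. Both assertions follow, because $1/p=b/q=b+1$.
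\end{proof}

A product of the variables $x_a$ need not be a supermartingale, so we correct it. Let $A$ be a set of arcs on distinct edges, and define a factor $y_A$ for the round as follows. If no edge of $A$ is directed in the round, let $y_A=1$. If at least two are directed, we say that $A$ is {\em doubly hit}, and let $y_A=0$. If only the edge $e$ of $a\in A$ is directed, let $y_A=c_{A,e}\,x_a$, where
\[
c_{A,e}=\frac{\Pr[e\text{ is the only edge of $A$ directed in the round}]}{\Pr[e\text{ is directed in the round}]} .
\]
Let $X_A(t)$ be the product of the factors $y_A$ over the first $t$ rounds. Enlarging $A$ can only decrease $c_{A,e}$. Hence $y_A$ is at most the product of the $x_a$ over the arcs of $A$ whose edges are directed in the round, and
\begin{equation}\label{eq:submult}
y_{A\cup A'}\le y_A\,y_{A'}\qquad\text{if $A$ and $A'$ have no common edge.}
\end{equation}

\begin{lem}\label{lem:y}
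If Maker follows Lemma~\ref{lem:M}, then
$1-(b+2)^2\Pr[A\text{ is doubly hit}]\le\E\, y_A\le1$.
\end{lem}

\begin{proof}
Let $a\in A$ lie on a free edge $e$. Let $\pi_e$ be the probability that $e$ is directed, and let $\delta_e$ be the probability that it is directed together with another edge of $A$. We may assume $\pi_e>0$. Since $\E[x_a;\,e\text{ is directed}]=\pi_e$, the event that only $e$ is directed contributes at most $c_{A,e}\pi_e=\pi_e-\delta_e$ to $\E\, y_A$. This is the probability of that event, and the upper bound follows.

The same contribution is at least $(1-\delta_e/\pi_e)(\pi_e-(b+1)\delta_e)\ge\pi_e-(b+2)\delta_e$. Now $\sum_e\pi_e$ is at least the probability that some edge of $A$ is directed, and $\sum_e\delta_e\le(b+1)\Pr[A\text{ is doubly hit}]$. This gives the lower bound.
\end{proof}

\section{The $H$-creation game}

In this section we prove Theorem~\ref{thm:main}. We may assume that $\eps\le1/2$. All asymptotic estimates are uniform over the roots and the other indices that appear.

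\subsection*{Breaker's strategy}

A random subtournament of $H$ whose order tends to infinity is quasirandom with high probability, by Theorem~\ref{thm:CG} and Chebyshev's inequality. So we may assume that $k=\lceil(1+\eps)k^*\rceil$. Let $T_0$ be transitive, let $\zeta=1/1000$ and let $b_0=b_0(\zeta)$. Fix a strategy of Maker, and let Breaker follow Lemma~\ref{lem:B}. Time $0$ is the moment after Maker's first move.

Theorem~\ref{thm:crit} alone would lose a factor $1-\zeta$ in $k$. To avoid this loss we use part (i) of Lemma~\ref{lem:B} for most arcs, and part (ii) only for arcs at a root or near the completion of a copy.

The {\em cost} of an arc $a$ is $\log_n(1/P(a))$, which is at most $4/k^*$. By~\eqref{eq:subsets}, any $j$ vertices of an embedding span arcs of total cost
\begin{equation}\label{eq:cost}
j^2/k^*+o(k).
\end{equation}

\paragraph{The weights.}
Let $C$ be a root of size $j$, and put $R_j=40(j+\eps k)$. An embedding $\phi\supseteq C$ is {\em $C$-live} if none of its incident or outer arcs has been reversed. Let $r'$ and $r''$ be the total costs of those incident and outer arcs, respectively, whose edges are still free. Put $r=r'+r''$, and define $\omega_C(\phi)$ by
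\[
\log_n\omega_C(\phi)=-r+\zeta\min\{r,\,r'+R_j\}=-(1-\zeta)r'-r''+\zeta\min\{r'',R_j\}.
\]
For real $R$, let $Z_{C,R}(t)$ be the sum of $\omega_C(\phi)$ at time $t$ over the $C$-live embeddings with $r\ge R$. Each completed copy of $H$ contributes $1$ to $Z_{\emptyset,0}$. Put
\[
\theta_j=\lambda^{k-j}n^{-3(j+\eps k)/4},\qquad
U(j,R)=\theta_j+\lambda^{k-j}n^{\eps k-R/20}.
\]
We will show that with high probability, at all times,
\begin{equation}\label{eq:invB}
Z_{C,R}\le U(|C|,R)\qquad\text{for all $C$ and $R$.}
\end{equation}
The quantity $r$ has at most $(K+1)^2$ possible values, and $U$ decreases in $R$. So it is enough to check~\eqref{eq:invB} for these values of $R$. This leaves $e^{O(\log^2n)}$ inequalities.

\begin{clm}\label{clm:init}
We have $Z_{C,R}(0)=o(U(j,R))$. If $j\le k/10$, then $Z_{C,R}(0)=o(\theta_j)$.
\end{clm}

\begin{proof}
There are at most $n^{k-j}$ embeddings $\phi\supseteq C$. By~\eqref{eq:cost}, at time $0$ each of them has
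\[
r\ge(1+\eps)(k^2-j^2)/k-o(k),\qquad r'\le 4jk/k^*\le7j .
\]
If $j\le k/10$, then $(1+\eps)j^2/k\le0.15j$, and so
\[
\log_n\big(n^{k-j}\omega_C(\phi)\big)\le-\eps k-0.85j+\zeta(47j+40\eps k)+o(k)\le-0.8(j+\eps k).
\]
If $j>k/10$, then $r\ge1.1(k-j)-o(k)$. So for an embedding with $r\ge R$,
\[
\log_n\big(n^{k-j}\omega_C(\phi)\big)\le r/1.1-(1-\zeta)r+o(k)\le-R/20+o(k). \qedhere
\]
\end{proof}

\begin{clm}\label{clm:local}
Suppose that~\eqref{eq:invB} holds at time $t$. Fix $s$ vertices outside the image of $C$. The embeddings that contain these vertices contribute at most $k^sU(j+s,R)$ to $Z_{C,R}(t)$.
\end{clm}

\begin{proof}
Each such embedding extends one of at most $k^s$ roots $C'\supset C$ of size $j+s$. Fix $C'$, and let $\sigma\ge0$ be the cost of the arcs on free edges that are internal for $C'$ but not for $C$. A $C$-live embedding $\phi\supseteq C'$ is also $C'$-live. Passing from $C$ to $C'$ lowers $r$ by exactly $\sigma$, lowers $r'$ by at most $\sigma$, and increases $R_j$. Hence $\omega_C(\phi)\le n^{-(1-\zeta)\sigma}\omega_{C'}(\phi)$. The contribution of $C'$ is therefore at most
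\[
n^{-(1-\zeta)\sigma}Z_{C',R-\sigma}(t)\le n^{-(1-\zeta)\sigma}U(j+s,R-\sigma)\le U(j+s,R). \qedhere
\]
\end{proof}

\paragraph{The change in one round.}
Let $\tau$ be the first time at which~\eqref{eq:invB} fails or the game ends, and freeze all processes at $\tau$. Fix $C$ and $R$, and let $w_\phi$ be the contribution of $\phi$ to $Z_{C,R}$. We say that $\phi$ is {\em hit} in a round if one of its incident or outer edges is directed. In the products and sums below, $a$ ranges over arcs of $\phi$ on edges that are free before the round.

If $r''\le R_j$ before the round, then $\omega_C(\phi)=n^{-(1-\zeta)r}$. So $w_\phi$ is multiplied by at most
\[
y_\phi=\prod_{a\text{ incident or outer}}x_a^{1-\zeta},
\]
and we put $d_\phi=0$.

If $r''>R_j$, then $w_\phi$ is multiplied by at most
$\prod_{a\text{ incident}}x_a^{1-\zeta}\prod_{a\text{ outer}}x_a$, and we put
\[
y_\phi=\prod_{a\text{ incident}}x_a^{1-\zeta}+\sum_{a\text{ outer}}(x_a-1).
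\]
These two expressions agree unless the round directs an outer edge of $\phi$ together with another outer or incident edge. In that event we call $\phi$ {\em exceptional}.

A round contains at most $b+1$ arcs, and at most two of them are backward. So all the expressions above have absolute value at most $\Gamma=5(b+1)^2$. Put $d_\phi(t)=2\Gamma w_\phi(t-1)$ if $\phi$ is exceptional in round $t$, and $d_\phi(t)=0$ otherwise. Then
\[
w_\phi(t)\le w_\phi(t-1)y_\phi(t)+d_\phi(t),
\]
and $\E\, y_\phi\le1$ in both cases by Lemma~\ref{lem:B}.

\begin{clm}\label{clm:err}
We always have $\sum_{t\le\tau}\sum_\phi d_\phi(t)=o(\theta_j)$.
\end{clm}

\begin{proof}
An exceptional embedding has $r>R_j$ before the round, so it is counted in $Z_{C,R_j}$. Since $\eps k-R_j/20=-2j-\eps k$ and $k\to\infty$, we have
\[
U(j+2,R_j)\le2n^{-3/2}\theta_j,\qquad U(j+3,R_j)\le2n^{-9/4}\theta_j .
\]
Two outer edges span at least three vertices outside the image of $C$. By Claim~\ref{clm:local}, the embeddings that are exceptional because of two outer edges have total weight at most $(b+1)^2k^3U(j+3,R_j)$ in each round. There are at most $n^2$ rounds.

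The other exceptional embeddings contain the two ends of an outer edge directed in the round. So their total weight is at most $(b+1)k^2U(j+2,R_j)$. They occur only in rounds that direct an edge at the image of $C$, and there are at most $kn$ such rounds.

Altogether the sum is at most $\big(n^{2-9/4}+n^{1-3/2}\big)n^{o(1)}\theta_j=o(\theta_j)$.
\end{proof}

\paragraph{Proof of Item~\ref{it:B}.}
An embedding that is hit contains one of at most $b+1$ vertices outside the image of $C$, namely one chosen endpoint of each edge directed in the round. By Claim~\ref{clm:local}, we may apply Lemma~\ref{lem:conc} with $u=(b+1)kU(j+1,R)$ and $x=\log^3n$. Here
\[
16K\Gamma^2ux=o\big(\lambda U(j+1,R)\big)=o(U(j,R)).
\]
By Claims~\ref{clm:init} and~\ref{clm:err}, with probability at least $1-e^{-\log^3n}$ we have $Z_{C,R}(t)\le U(j,R)$ for all $t\le\tau$. A union bound shows that with probability $1-o(1)$, \eqref{eq:invB} never fails and $\tau$ is the end of the game.

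Finally, take $C=\emptyset$ and $R=0$. Since $\E\, y_\phi\le1$, the same two claims give
\[
\E\, Z_{\emptyset,0}(\tau)\le Z_{\emptyset,0}(0)+o(\theta_0)=o\big(\lambda^kn^{-3\eps k/4}\big)=o(1).
\]
So with probability $1-o(1)$ the game ends with $Z_{\emptyset,0}<1$, that is, without a copy of $H$. \qed

\subsection*{Maker's strategy}

Let $k\le(1-\eps)k^*$, and suppose that Breaker has a winning strategy. Fix it, and let Maker follow Lemma~\ref{lem:M}. Write $X_\phi$ for $X_A$, where $A$ is the set of arcs of $\phi$. At the end of the game every $X_\phi$ is $0$.

We stop following an embedding as soon as it has collected too many rare edges. We will show that the total weight is almost conserved, and that the stopped embeddings carry only a small part of it. This will be a contradiction.

Fix an integer $m\ge2$ with $40^{1/m}(1-\eps)\le1-\eps/2$. A graph on $[k]$ is {\em light} if
\[
\sum_{i}\deg(i)^m\le10k(k/2)^m .
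\]
Subgraphs of light graphs are light. Let $G_\phi(t)$ consist of the pairs in $[k]$ whose images under $\phi$ are rare at time $t$.

\paragraph{The weights.}
A {\em pattern} $\pi$ on a root $C$ declares each pair in the domain of $C$ to be free, common or rare. It need not agree with the position. Let $x(\pi)$ be the product of $1$, $1/q$ or $1/p$, respectively, over these pairs. For $\phi\supseteq C$, let $A$ be the set of its incident and outer arcs. Form a graph on $[k]$ from the rare pairs of $\pi$ and the edges of $G_\phi(t)$ that do not lie inside the domain of $C$. Put
\[
w_\phi(t)=\begin{cases}x(\pi)X_A(t)&\text{if this graph is light,}\\0&\text{otherwise,}\end{cases}
\qquad\qquad Z_{C,\pi}(t)=\sum_{\phi\supseteq C}w_\phi(t).
\]
We write $Z_\emptyset$ when the root is empty. Let $M_j$ be the largest value of $x(\pi)$ over the patterns on $j$ vertices whose rare pairs form a light graph. Put
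\[
U_j=2\sum_{i=j}^k\lambda^{i-j}n^{k-i}M_i ,
\]
so that $U_{k+1}=0$ and $U_j=2n^{k-j}M_j+\lambda U_{j+1}$.

\begin{clm}\label{clm:U}
For every fixed $j$ we have $U_j\le n^{k-j+o(1)}$.
\end{clm}

\begin{proof}
Put $D=\log(1/pq)=2\log(1/q)+\log b$, so that $kD/4\le(1-\eps)\log n$. We first show that $M_i\le n^{(1-\eps/2)i}$ for all $i$. If $i\le k/4$, then $\log M_i\le i^2D/2\le(i/2)\log n$. If $i>k/4$, H\"older's inequality shows that $i$ vertices of a light graph span at most
\[
\frac12\cdot i\cdot\frac k2\Big(\frac{10k}i\Big)^{1/m}\le40^{1/m}\,\frac{ik}4
\]
edges. Since $1/p=b/q$, we obtain
\[
\log M_i\le\frac{ik}2\log\frac1q+40^{1/m}\,\frac{ik}4\log b\le40^{1/m}\,\frac{ikD}4\le(1-\eps/2)\,i\log n .
\]
It follows that each term of $U_j$ with $i\ge4j/\eps$ is at most $2n^{k-\eps i/4}\le2n^{k-j}$. In the other terms $i$ is bounded, so $\lambda^{i-j}M_i=n^{o(1)}$.
\end{proof}

Let $\tau$ be the first time at which the game ends or one of the inequalities
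\begin{equation}\label{eq:invM}
Z_{C,\pi}(t)\le2Z_{C,\pi}(0)+\lambda U_{|C|+1}
\end{equation}
fails. These inequalities imply $Z_{C,\pi}(t)\le U_{|C|}$.

Suppose that $t<\tau$ and $C'\supset C$. Extend $\pi$ to a pattern $\pi'$ on $C'$ by recording the actual states of the new edges at time $t$. By~\eqref{eq:submult}, an embedding $\phi\supseteq C'$ contributes at least as much to $Z_{C',\pi'}(t)$ as to $Z_{C,\pi}(t)$. Consequently,
\begin{equation}\label{eq:localM}
\begin{gathered}
\text{the embeddings that contain $s$ given vertices outside the image of $C$}\\
\text{contribute at most $k^sU_{|C|+s}$ to $Z_{C,\pi}(t)$.}
\end{gathered}
\end{equation}

\begin{clm}\label{clm:good}
The probability that~\eqref{eq:invM} fails at time $\tau$ is at most $1/n$.
\end{clm}

\begin{proof}
Freeze the processes at $\tau$, and define hits as in Breaker's strategy. By Lemma~\ref{lem:y} and~\eqref{eq:localM}, Lemma~\ref{lem:conc} applies to $Z_{C,\pi}$ with $y_\phi=y_A$, $\Gamma=b+1$, $d=0$ and $u=(b+1)kU_{|C|+1}$. For $x=\log^3n$ we have $16K\Gamma^2ux\le\lambda U_{|C|+1}$. Now take a union bound over the at most $(n+1)^k3^K=e^{O(\log^2n)}$ pairs $(C,\pi)$.
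\end{proof}

Let $\sigma_\phi$ be the first time at which $G_\phi$ is not light, and let $\sigma_\phi=\infty$ if there is no such time. The weight of the stopped embeddings is
\[
W=\sum_{\phi:\ \sigma_\phi\le\tau}X_\phi(\sigma_\phi).
\]

\begin{clm}\label{clm:big}
$\E\, W\ge(1-o(1))n^k$.
\end{clm}

\begin{proof}
Consider $\sum_\phi X_\phi(t\wedge\sigma_\phi\wedge\tau)$, which starts at $(1-o(1))n^k$. An embedding that is doubly hit in a round contains one of at most $(b+1)^2$ triples of vertices determined by that round. By Lemma~\ref{lem:y} and~\eqref{eq:localM}, the expectation of the sum drops by at most $(b+2)^2(b+1)^2k^3U_3$ per round. By Claim~\ref{clm:U}, the total drop over at most $n^2$ rounds is at most $n^{k-1+o(1)}$.

The final value of the sum is $W+Z_\emptyset(\tau)$. If the game is over at time $\tau$, then $Z_\emptyset(\tau)=0$, because Breaker wins. Otherwise~\eqref{eq:invM} has failed, and $Z_\emptyset(\tau)\le(b+1)U_0$. By Claims~\ref{clm:U} and~\ref{clm:good}, $\E\, Z_\emptyset(\tau)\le n^{k-1+o(1)}$.
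\end{proof}

\begin{clm}\label{clm:small}
$\E\, W\le(2/9+o(1))n^k$.
\end{clm}

\begin{proof}
A {\em star} in a graph on $[k]$ is a sequence $\mathbf i=(i_0,\dots,i_m)$ of distinct vertices such that $i_0$ is adjacent to all the others. A graph that is not light has at least
\[
\sum_i\deg(i)^m-m^2k^m\ge9k(k/2)^m
\]
stars, as $k$ is large.

Let $\mathbf v=(v_0,\dots,v_m)$ be a sequence of distinct vertices of the board. Let $\rho=\rho(\mathbf v)$ be the first time at which all the edges $v_0v_l$ are rare, and let $\rho=\infty$ if this never happens. For a sequence $\mathbf i$ of distinct vertices of $H$, let $C$ be the root that maps $\mathbf i$ to $\mathbf v$. Counting stars, and then using that $X_\phi$ is a supermartingale, we get
\begin{equation}\label{eq:stars}
\begin{split}
9k(k/2)^m\,\E\, W
&\le\sum_{\mathbf v,\mathbf i}\sum_{\phi\supseteq C}\E\big[X_\phi(\sigma_\phi\wedge\tau);\ \rho\le\sigma_\phi\wedge\tau\big]\\
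&\le\sum_{\mathbf v,\mathbf i}\sum_{\phi\supseteq C}\E\big[X_\phi(\rho);\ \rho\le\sigma_\phi\wedge\tau\big].
\end{split}
\end{equation}

Let $O(\mathbf i)$ be the set of internal arcs of $\phi\supseteq C$. It is an orientation of the complete graph on $\mathbf v$ and does not depend on $\phi$. Let $A$ be the set of the other arcs of $\phi$. An internal edge is directed in round $\rho$, so $X_\phi(\rho)=0$ if an edge of $A$ is also directed in that round. Together with~\eqref{eq:submult}, this gives
\[
X_\phi(\rho)\le X_{O(\mathbf i)}(\rho)\,X_A(\rho-1).
\]
Let $\pi_0$ be the pattern in which all pairs are free. If $\rho\le\sigma_\phi$, then $G_\phi(\rho-1)$ is light, so $X_A(\rho-1)$ is the contribution of $\phi$ to $Z_{C,\pi_0}(\rho-1)$. If $\rho\le\tau$, then~\eqref{eq:invM} and Claim~\ref{clm:U} give $Z_{C,\pi_0}(\rho-1)\le(2+o(1))n^{k-m-1}$.

By Theorem~\ref{thm:CG}, the orientation $O(\mathbf i)$ is asymptotically uniformly distributed as $\mathbf i$ varies. Let $\overline X$ be the average of $X_O$ over all orientations $O$ of the complete graph on $\mathbf v$. Then the right-hand side of~\eqref{eq:stars} is at most
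\begin{equation}\label{eq:stars2}
(2+o(1))\,n^{k-m-1}k^{m+1}\sum_{\mathbf v}\E\big[\overline X(\rho);\ \rho<\infty\big].
\end{equation}

It remains to bound the last expectation. The correction $c_e=c_{O,e}$ does not depend on $O$, and each edge is directed only once. Hence $\overline X$ is itself a product over the rounds. Its factor is $1$ if no edge inside $\mathbf v$ is directed, it is $0$ if at least two are directed, and it is $c_e(x_a+x_{\bar a})/2$ if only the edge $e$, with arcs $a$ and $\bar a$, is directed.

Define a product $Q$ in the same way, except that for the $m$ edges $e=v_0v_l$ the last factor is replaced by $c_e\mathbf 1[e\text{ is rare}]/p$. By Lemma~\ref{lem:M}, both $(x_a+x_{\bar a})/2$ and $\mathbf 1[e\text{ is rare}]/p$ have mean $1$ given that $e$ is directed. So $Q$ is a supermartingale with $Q(0)=1$, exactly as in Lemma~\ref{lem:y}. On a rare edge $(x_a+x_{\bar a})/2=1/(2p)$, and thus $\overline X(\rho)=2^{-m}Q(\rho)$ when $\rho<\infty$. It follows that
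\[
\E\big[\overline X(\rho);\ \rho<\infty\big]\le2^{-m}.
\]
There are at most $n^{m+1}$ sequences $\mathbf v$, so~\eqref{eq:stars2} is at most $(2+o(1))\,k(k/2)^mn^k$. The claim now follows from~\eqref{eq:stars}.
\end{proof}

\paragraph{Proof of Item~\ref{it:M}.}
Claims~\ref{clm:big} and~\ref{clm:small} contradict each other for large $n$. Hence Breaker has no winning strategy, and Maker has one. \qed

\medskip
Two questions remain. The first is to find the least bias for which Item~\ref{it:B} holds. The second is whether Item~\ref{it:M} extends to every tournament $H$, which would mean that quasirandom tournaments are the hardest to force. Quasirandomness entered Maker's proof only in Claim~\ref{clm:small}.

\appendix
\section{Proof of Lemma~\ref{lem:conc}}

If $u=0$, then $Z(t)\le Z(0)+d$ always, so assume that $u>0$. Put $\eta=1/(2K)$. Let $\tilde w_\phi(t)$ be $w_\phi(t)$ multiplied by a factor $1-\eta$ for each hit on $\phi$ up to time $t$. Then $w_\phi/2\le\tilde w_\phi\le w_\phi$. With both sums taken over the indices hit in round $t$, define
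\[
S_t=\sum\tilde w_\phi(t-1)\le u,\qquad
\Delta_t=\sum\tilde w_\phi(t-1)\big((1-\eta)y_\phi(t)-1\big).
\]
The hypotheses give
\[
Z(t)\le2\Big(Z(0)+d+\sum_{s\le t}\Delta_s\Big).
\]
Condition on the past. Since $y_\phi=1$ when $\phi$ is not hit, we have $\E[y_\phi;\,\phi\text{ is hit}]\le\Pr[\phi\text{ is hit}]$. Hence $\E\,\Delta_t\le-\eta\,\E\, S_t$. Moreover $|\Delta_t|\le2\Gamma S_t$. For $\theta=\eta/(4\Gamma^2u)$ we have $|\theta\Delta_t|\le1$, and so
\[
\E\, e^{\theta\Delta_t}\le1+\theta\,\E\,\Delta_t+\theta^2\,\E\,\Delta_t^2\le1-\theta\eta\,\E\, S_t+4\theta^2\Gamma^2u\,\E\, S_t=1 .
\]
Thus $\exp(\theta\sum_{s\le t}\Delta_s)$ is a nonnegative supermartingale. The probability that $\sum_{s\le t}\Delta_s$ ever reaches $x/\theta=8K\Gamma^2ux$ is therefore at most $e^{-x}$. \qed

\begin{thebibliography}{99}

\bibitem{Beck82} J.~Beck, Remarks on positional games I, {\em Acta Math. Acad. Sci. Hungar.} 40 (1982), 65--71.

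\bibitem{Beck08} J.~Beck, {\em Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press, 2008.

\bibitem{BL00} M.~Bednarska and T.~{\L}uczak, Biased positional games for which random strategies are nearly optimal, {\em Combinatorica} 20 (2000), 477--488.

\bibitem{BKS12} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov, Biased orientation games, {\em Discrete Math.} 312 (2012), 1732--1742; arXiv:1107.1844.

\bibitem{BS98} B.~Bollob\'as and T.~Szab\'o, The oriented cycle game, {\em Discrete Math.} 186 (1998), 55--67.

\bibitem{CG91} F.~R.~K.~Chung and R.~L.~Graham, Quasi-random tournaments, {\em J. Graph Theory} 15 (1991), 173--198.

\bibitem{CGL16} D.~Clemens, H.~Gebauer and A.~Liebenau, The random graph intuition for the tournament game, {\em Combin. Probab. Comput.} 25 (2016), 76--88; arXiv:1307.4229.

\bibitem{CL17} D.~Clemens and A.~Liebenau, A non-trivial upper bound on the threshold bias of the Oriented-cycle game, {\em J. Combin. Theory Ser. B} 122 (2017), 21--54; arXiv:1404.4529.

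\bibitem{ES73} P.~Erd\H{o}s and J.~L.~Selfridge, On a combinatorial game, {\em J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{Freedman75} D.~A.~Freedman, On tail probabilities for martingales, {\em Ann. Probab.} 3 (1975), 100--118.

\bibitem{KV00} J.~H.~Kim and V.~H.~Vu, Concentration of multivariate polynomials and its applications, {\em Combinatorica} 20 (2000), 417--434.

\bibitem{LSY25} A.~Liebenau, A.~Saffidine and J.~Yang, An improved upper bound on the threshold bias of the Oriented-cycle game, arXiv:2503.16770.

\bibitem{RW22} M.~L.~Rahman and T.~Watson, Erd\H{o}s--Selfridge theorem for nonmonotone CNFs, arXiv:2201.00968.

\end{thebibliography}
\end{document}
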